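\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\def\Nb{\overline N}
\def\im{{\rm Im}\,}
\def\osc{{\rm osc}}
\def\done{\hfill$\Box$\vspace{.1in}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{A sharp Gol'dberg inequality for\\ linear differential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F=L[f]$, where $f$ is meromorphic and $L$ is a linear differential operator of order $k\geq 2$.
It is proved that $m(r,f/F)\leq (1+\eps)T(r,f'/f)+O(\kappa(r))$ for most $r$, where $\kappa$ measures
the growth of the solutions of $L[y]=0$. The coefficients may be rational, entire, or those of a Wronskian
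with meromorphic entries. This gives the Gol'dberg inequality for $L$, a sharp bound for
$T(r,f'/f)$ in terms of the zeros of $f$ and $F$, and a defect relation for logarithmic derivatives.
\end{abstract}

\section{Introduction}

Write $\Omega(r_1)=\{z\in\C: |z|>r_1\}$, where $r_1>0$ may be increased whenever convenient.
Suppose that $f$ and $a_0,\ldots,a_{k-1}$ are meromorphic in $\Omega(r_1)$, with $f$ non-constant, and put
\begin{equation}\label{1}
F=L[f],\quad L=D^k+a_{k-1}D^{k-1}+\ldots+a_0,\quad D=d/dz .
\end{equation}
The subject of this paper is the least number of zeros that $F$ can have.
The notation is that of \cite{Hay2}, with $N_1=N-\Nb$. A function $\phi\not\equiv0$ meromorphic in $\Omega(r_1)$
factorises as $z^n\phi_0\phi_1$, with $\phi_1$ meromorphic in $\C$ and $\phi_0$ analytic and zero-free in
$\Omega(r_1)\cup\{\infty\}$. Its characteristic and counting functions will be those of $\phi_1$, so that the usual
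identities hold up to $O(\log r)$.

Two lines of research bear on the question. The first began with Hayman's conjecture \cite{Hay1},
established by Frank \cite{Fra} for $k\geq3$ and by Langley \cite{La5} for $k=2$: if $f$ is meromorphic in $\C$ and
$ff^{(k)}$ has no zeros, then $f$ is $e^{az+b}$ or $(az+b)^{-n}$. The corresponding problem for $fF$ was settled
for constant coefficients in \cite{St1} and for polynomial coefficients in \cite{Bru,FH}. Langley \cite{La9,La16} solved it for
coefficients which are rational at infinity, that is, have at most a pole there.
The natural measure of size in this problem is $T(r,f'/f)$. For $k\geq3$, Frank's Wronskian method bounds it
by a multiple of the counting functions of the zeros of $f$ and $f^{(k)}$ \cite{FHP}. For $k\geq2$ there is such a bound for
$m(r,f'/f)$ \cite{FHe}, but this does not control the poles of $f$.

The second line makes no assumption on the zeros of $f$, and asks whether its poles force $F$ to vanish.
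For general operators there is the following theorem of Frank, Steinmetz and Weissenborn (see also \cite{La11}).

\begin{thm}[\cite{FW,St2}]\label{thmFSW}
Let $f$ be transcendental and meromorphic in $\C$, let $k\geq2$ and $\eps>0$, and let $T(r,a_j)=S(r,f)$ for each $j$.
Then either $f$ is a rational function of local solutions of $L[y]=0$, or
$$k\Nb(r,f)\leq N(r,1/F)+(1+\eps)N(r,f)+S(r,f).$$
\end{thm}

This says nothing when the poles have multiplicity at least $k$. For $L=D^k$ the difficulty was overcome by Yamanoi,
who thereby proved conjectures of Gol'dberg and Mues.

\begin{thm}[\cite{Y}]\label{thmY}
Let $f$ be transcendental and meromorphic in $\C$, let $k\geq2$ and $\eps>0$, and let $E\subseteq\C$ be finite. Then,
outside a set of logarithmic density $0$,
$$(k-1)\Nb(r,f)+\sum_{a\in E}N_1\left(r,\frac1{f-a}\right)\leq N(r,1/f^{(k)})+\eps T(r,f).$$
\end{thm}

The error term here may be far larger than $T(r,f'/f)$, as in Example III below, and so Theorem \ref{thmY} does not
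contain Hayman's conjecture. Both lines will now be brought under a single inequality. The only assumption on $L$ is the following.

\medskip
\noindent (H) \ Near each point of $\Omega(r_1)$ the equation $L[y]=0$ has $k$ linearly independent meromorphic solutions.
\medskip

Under (H) there is a fundamental system of the form $(h_1,\ldots,h_k)z^G$, where $G$ is a constant matrix and the $h_j$ are
meromorphic in $\Omega(r_1)$. Set
$$\kappa(r)=\log r+T(r,h_1)+\ldots+T(r,h_k).$$
There are three principal cases. The estimates in the first two come from Gronwall's lemma.
\\
(a) If the $a_j$ are rational at infinity, of degree $\deg_\infty a_j$ there, then
\begin{equation}\label{rho}
\kappa(r)=O(r^\rho+\log r),\quad \rho=\max\left\{0,\ \max_j\left(1+\frac{\deg_\infty a_j}{k-j}\right)\right\}.
\end{equation}
(b) If the $a_j$ are entire then $\kappa(r)=O\left(r+r\max_jM(r,a_j)^{1/(k-j)}\right)$.
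\\
(c) If $L[y]=W(h_1,\ldots,h_k,y)/W(h_1,\ldots,h_k)$, with any linearly independent meromorphic functions $h_j$,
then (H) holds with $G=0$.

\begin{thm}\label{thm1}
Let $k\geq2$, let $L$ satisfy (H), and let $f$ be non-constant and meromorphic in $\Omega(r_1)$, with $F=L[f]\not\equiv0$.
For each $\eps>0$ there exists $C>0$ such that
\begin{equation}\label{main}
m(r,f/F)\leq(1+\eps)T(r,f'/f)+C\kappa(r)
\end{equation}
and
\begin{equation}\label{main2}
(k-1)\left(\Nb(r,f)+m(r,f'/f)\right)+N_1(r,1/f)\leq N(r,1/F)+\eps T(r,f'/f)+C\kappa(r),
\end{equation}
for all $r$ outside a set of upper logarithmic density at most $\eps$.
\end{thm}

No restriction is placed on the growth of $f$, or on the number or multiplicities of its zeros and poles.
Example I shows that the constants $1$ and $k-1$ are best possible for every $L$ with a single-valued solution $y\not\equiv0$.
Example II shows that $C\kappa(r)$ cannot be replaced by $o(\kappa(r))$.
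The inequality (\ref{main}) appears to be new even for $L=D^k$, where $\kappa(r)=O(\log r)$.
The first consequence is the Gol'dberg inequality for $L$.

\begin{cor}\label{cor1}
Let $k\geq2$, let $L$ satisfy (H), and let $\kappa(r)=S(r,f)$. Then
\begin{equation}\label{gold}
(k-1)\Nb(r,f)+N_1(r,1/f)\leq N(r,1/F)+o(T(r,f))
\end{equation}
outside a set of logarithmic density $0$. In particular, (\ref{gold}) holds with $W(h_1,\ldots,h_k,f)$ in place of $F$
whenever $f$ is transcendental and the $h_j$ are linearly independent meromorphic functions with $T(r,h_j)=S(r,f)$.
\end{cor}

For $L=D^k$ this is Theorem \ref{thmY} with $E=\{0\}$, which thus receives a new proof.
The next consequence is a sharp quantitative form of Hayman's conjecture, for all $k\geq2$ and for general operators.

\begin{cor}\label{cor2}
With the hypotheses and exceptional set of Theorem \ref{thm1},
\begin{equation}\label{hay}
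(1-\eps)T(r,f'/f)\leq\Nb(r,1/f)+\frac1{k-1}N(r,1/F)+C\kappa(r).
\end{equation}
In case (a), if $\Nb(r,1/f)+N(r,1/F)=o(T(r,f'/f))$, then $f'/f$ has order at most $\rho$, and is rational at infinity if $\rho=0$.
\end{cor}

Finally, $m(r,f/F)$ may be replaced by a sum over several targets at no extra cost.

\begin{thm}\label{thm2}
Let $k\geq1$, let the $a_j$ be rational at infinity, and let $b_1,\ldots,b_q$ be distinct functions, rational at infinity
and different from $F/f$. Let $\rho_0$ be the largest of the numbers (\ref{rho}) for the operators $L-b_j$.
For each $\eps>0$ there exists $C>0$ such that
$$\sum_{j=1}^q m\left(r,\frac1{F/f-b_j}\right)\leq(1+\eps)T(r,f'/f)+C(r^{\rho_0}+\log r)$$
outside a set of upper logarithmic density at most $\eps$. In particular, if $f'/f$ has order greater than $1$ then
\begin{equation}\label{defect}
\sum_{a\in\C}\delta(a,f'/f)\leq1 .
\end{equation}
\end{thm}

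The relation (\ref{defect}) is an analogue for logarithmic derivatives of Mues' conjecture. It fails for order $1$, as $f=\cos z$ shows.

These results have three limitations. They give no information when $T(r,f'/f)=O(\kappa(r))$, and so do not replace the
classification in \cite{La16}. Zeros of $F$ are counted with multiplicity, in contrast to \cite{FHe,La11}. Also, unlike
Theorem \ref{thmFSW}, they exclude operators whose solutions have an unbounded set of branch points.

The proof does not use Theorem \ref{thmY}, but it takes from \cite{Y} two ideas: that $f$ is close to a solution of $L[y]=0$
where $F$ is small, and that moving targets should be followed by a holomorphic motion.
It is carried out in the limit, by the potential-theoretic method of Eremenko and Sodin \cite{ES}.
A theorem of Eremenko, Fuglede and Sodin \cite{EFS} then reduces any number of solutions to two.
Together with $0$ and $\infty$ these determine a family of elliptic curves, and the required auxiliary function
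measures the angle between the graph of $f$ and the Betti foliation of this family.
The same quantity was used to count tangencies on elliptic surfaces in \cite{MN,UU}.

\section{Examples}

From now on $u=f'/f$ and $\Psi=F/f$, and $C$ denotes positive constants which may vary from line to line.

\subsection{Example I}
Let $L$ satisfy (H) and have a solution $y\not\equiv0$ meromorphic in $\Omega(r_1)$. Take a zero-free entire function $w$ with
$\kappa(r)=o(T(r,w))$, and let $f=y/(1-w)$. Then $\Psi=wP(w)/(1-w)^k$, where $P$ is a polynomial of degree at most $k-1$
whose coefficients have characteristic $S(r,w)$. Up to terms $S(r,w)$,
$$T(r,u)=\Nb(r,f)=T(r,w)\leq m(r,1/\Psi),\quad N(r,1/F)\leq(k-1)T(r,w).$$
Hence (\ref{main}), (\ref{main2}) and (\ref{hay}) are asymptotically sharp.

\subsection{Example II}
Let $w=\exp(z^n)$, where $n\geq1$, and let $L=(nz^{n-1}w)^k(d/dw)^k$. This operator is monic with rational coefficients,
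its solutions are spanned by $1,w,\ldots,w^{k-1}$, and $\kappa(r)$ is comparable to $r^n$. For $f=1/(1-w)$,
$$F=\frac{k!\,(nz^{n-1}w)^k}{(1-w)^{k+1}},\quad T(r,u)\sim\Nb(r,f)\sim\frac{r^n}\pi,\quad m(r,1/\Psi)\sim\frac{kr^n}\pi .$$
Neither $f$ nor $F$ vanishes in $\Omega(r_1)$, so a term of the size of $\kappa(r)$ is needed in (\ref{main}) and (\ref{main2}).
This $f$ is one of the exceptional functions of \cite{La16}.

\subsection{Example III}
As in \cite[Example II]{La16}, the equation $f'/f=(1-z^2/4\pi^2)/(1-e^z)$ defines a zero-free meromorphic function, with a pole of
multiplicity $1+n^2$ at $2\pi in$. Here $\Nb(r,f)\sim T(r,u)\sim r/\pi$, while $T(r,f)\geq Cr^3$.
Thus Theorem \ref{thmY} with $E=\{0\}$ is vacuous, whereas (\ref{main2}) gives $N(r,1/f^{(k)})\geq(k-1-\eps)r/\pi$ for most $r$.

\section{Preliminaries}

Integrals over plane sets are taken with respect to area, Laplacians are distributional, and functions which agree almost
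everywhere (a.e.) are identified. Write $t^\pm=\max\{\pm t,0\}$. If $\phi$ is meromorphic on a disc $\D$, with $n(\D,\phi)$ poles there, set
$$\|\phi\|_\D=n(\D,\phi)+\int_\D\log^+|\phi| .$$
Fix a sequence $A=A_n\to+\infty$. A sequence $\phi=\phi_n$ of meromorphic functions on a disc $\D_0$ will be called
\textit{moderate} if $\|\phi\|_\D=O(A)$, and \textit{slow} if $\|\phi\|_\D=o(A)$, for every disc $\D$ with closure in $\D_0$.
The index $n$ will be suppressed, and a \textit{line} will mean a horizontal or vertical line.

\begin{lem}\label{lemcalc}
Sums, products and derivatives of moderate sequences are moderate, and the same is true of slow sequences.
If $\phi$ is moderate then the following hold along a subsequence.\\
(i) $A^{-1}\log|\phi|$ tends a.e. to a function $[\phi]<+\infty$, and $[\phi']\leq[\phi]$. Also $A^{-1}\log^+|\phi|\to[\phi]^+$ in $L^1_{\rm loc}$.\\
(ii) Either $[\phi]\equiv-\infty$, or $A^{-1}\log|\phi|$ converges in $W^{1,3/2}_{\rm loc}$ and locally uniformly on almost every line.\\
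(iii) If $\phi$ is slow then $\log^+|\phi|=o(A)$, locally uniformly on almost every line. If in addition $[\phi]=0$, then $1/\phi$ is slow
and $A^{-1}\phi'/\phi\to0$ in $L^1_{\rm loc}$.
\end{lem}
\textit{Proof.} By a diagonal argument it suffices to work in a disc $\D$ with closure in $\D_0$. Write $\phi=g/p$, where $p$ is the
product of the factors $(z-b)/{\rm diam}\,\D$ over the poles $b$ of $\phi$ in $\D$. Then $|p|\leq1$ on $\D$, and the integrals of
$\log|1/p|$ and $|p'/p|$ are at most $Cn(\D,\phi)$. The mean value inequality and Cauchy's estimate give
$\log^+|g|+\log^+|g'|\leq C(1+\|\phi\|_\D)$ on each compact subset of $\D$. Since $\phi'=(g'-gp'/p)/p$, the first assertion follows.

The functions $A^{-1}\log|g|$ and $A^{-1}\log|p|$ are subharmonic and locally uniformly bounded above. Any such sequence has a subsequence which
either tends to $-\infty$ locally uniformly or converges in $W^{1,3/2}_{\rm loc}$ \cite[Theorems 3.2.12 and 3.2.13]{Hor}.
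In the second case Fubini's theorem gives locally uniform convergence of a subsequence on almost every line.
The second case applies to $p$, the limit being $0$ if $\phi$ is slow.
If the first case applies to $g$ then it applies to $g'$, and $[\phi']=[\phi]=-\infty$. Otherwise $\phi'/\phi=O(A)$ in $L^1_{\rm loc}$,
and again $[\phi']\leq[\phi]$. The remaining statements follow from the inequality $\log^+|\phi|\leq\log^+|g|+\log|1/p|$ and,
when $[\phi]=0$, from the fact that $A^{-1}\log|\phi|$ tends to $0$ together with its gradient and Laplacian.
\done

The next lemma is a variant of Kato's inequality.

\begin{lem}\label{lemflat}
Let $\mu$ be a positive Radon measure on a plane domain, and let $X\leq\Phi$ be bounded functions in $W^{1,1}_{\rm loc}$.
If $\Delta X\geq-\mu$, and $\nabla\Phi=0$ a.e. on $\{X<\Phi\}$, then $\Delta\Phi\geq-\mu$.
\end{lem}
\textit{Proof.} Let $\varphi\geq0$ be a test function. Mollifying $X$ and testing against $\varphi^2(X+\sup|X|)$ shows that
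$X\in W^{1,2}_{\rm loc}$. Set $\eta=\Phi-X$. Almost everywhere, $\nabla\Phi=\nabla X$ on $\{\eta=0\}$ and $\nabla\eta=-\nabla X$ on $\{\eta>0\}$,
so that $\eta\in W^{1,2}_{\rm loc}$. For $t>0$ the function $\zeta=\varphi(1-\eta/t)^+$ lies in $W^{1,2}$ and satisfies $0\leq\zeta\leq\varphi$.
Testing against mollifications of $\zeta$ yields
$$\int\varphi\,d\mu\geq\int\nabla X\cdot\nabla\zeta=\int(1-\eta/t)^+\,\nabla X\cdot\nabla\varphi+\frac1t\int_{\{0<\eta<t\}}\varphi|\nabla X|^2 .$$
Discard the last term and let $t\to0$. This gives $\int\varphi\,d\mu\geq\int\nabla\Phi\cdot\nabla\varphi$.
\done

The following result is contained in \cite{EFS}. A short proof is included, based on the blow-up idea used for triple points of harmonic measure in \cite{TV}.

\begin{lem}[\cite{EFS}]\label{lemEFS}
Let $\Phi_1,\ldots,\Phi_q\not\equiv-\infty$ be subharmonic on a plane domain. If $\min\{\Phi_i,\Phi_j\}$ is subharmonic for all $i,j$,
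then so is $\Phi=\min_j\Phi_j$.
\end{lem}
\textit{Proof.} Let $q\geq3$. By induction the functions $\Phi^{(j)}=\min_{i\neq j}\Phi_i$ are subharmonic. Since
$\Phi=\Phi_1+\Phi^{(1)}-\max\{\Phi_1,\Phi^{(1)}\}$, its Laplacian is a signed measure. Suppose that the negative part $\nu$ of this measure is non-zero.
For $j=1,2,3$ put $d_j=\Phi^{(j)}-\Phi\geq0$. Then $d_id_j=0$ for $i\neq j$, and $\Delta d_j$ is the sum of $c_j\nu$, with a density $c_j\geq1$,
and a measure singular with respect to $\nu$.

Let $B_r$ be the closed disc with centre $z_0$ and radius $r$. By the differentiation theorem for measures, $z_0$ may be chosen so that, as $r\to0$,
$$|\Delta d_j-c_j(z_0)\nu|(B_r)=o(\nu(B_r)),\quad\liminf r^{-2}\nu(B_r)>0 .$$
The second condition gives $r_n\to0$ with $\nu(B_{2r_n})\leq8\nu(B_{r_n})$. On $|\zeta|<2$ set
$$g_{j,n}(\zeta)=\frac{d_j(z_0+r_n\zeta)}{c_j(z_0)\nu(B_{r_n})}\geq0 .$$
The measures $\Delta g_{j,n}$ have bounded total variation and, along a subsequence, they have a common weak limit $\nu^*\neq0$.
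Each $g_{j,n}$ is the sum of a potential, and these are precompact in $L^1$, and a harmonic function. By the mean value property the harmonic functions are
locally uniformly bounded below. Harnack's theorem shows that, along a subsequence, $g_{j,n}$ either converges in $L^1_{\rm loc}$ or tends to $+\infty$ in measure.
If the latter held for one $j$ then the other two sequences would tend to $0$, contradicting $\nu^*\neq0$.

There are therefore limits $g_j\geq0$ with $\Delta g_j=\nu^*$ and $g_ig_j=0$ for $i\neq j$. The harmonic function $g_1-g_2$ vanishes on
$\{g_3>0\}$, which has positive area. Hence $g_1=g_2=0$, and this is a contradiction.
\done

\section{An auxiliary function from the Betti foliation}

\begin{lem}\label{lembetti}
Let $P_1,P_2,P_3$ and $f$ be distinct meromorphic functions on a plane domain, and set
$$K=\sum_{i<j}\left|\frac{(P_i-P_j)'}{P_i-P_j}\right| .$$
Then there is a smooth function $\xi$, defined off a discrete set, such that
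\begin{equation}\label{xi}
|\xi-P_j'|\leq CK|f-P_j|\quad(j=1,2,3),\qquad|\bar\partial\xi|\leq CK|f'-\xi| ,
\end{equation}
where $C$ is an absolute constant.
\end{lem}
\textit{Proof.} Let $\wp(v;\tau)$ be the Weierstrass function with periods $1$ and $\tau$, and let $e_1,e_2,e_3$ be its values at
$1/2$, $(1+\tau)/2$ and $\tau/2$. The first step is to show that if $a,b$ are fixed real numbers, and $\wp(a+b\tau;\tau)\neq e_j,\infty$, then
\begin{equation}\label{siegel}
\left|\frac d{d\tau}\log\left(\wp(a+b\tau;\tau)-e_j(\tau)\right)\right|\leq C\quad\hbox{for}\quad\im\tau\geq\sqrt3/2 .
\end{equation}
By periodicity and evenness it may be assumed that $0\leq b\leq1/2$. The classical formula \cite[Chapter 21]{WW}
$$\wp(v;\tau)-e_j=\left(\frac{\theta_1'(0)\theta_{j+1}(v)}{\theta_{j+1}(0)\theta_1(v)}\right)^2$$
and Jacobi's products express the left-hand side in terms of factors $1\pm e^{\pi im\tau}$ and $1\pm e^{\pi im\tau-2\pi iv}$ with $m\geq1$,
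and $1\pm e^{\pi im\tau+2\pi iv}$ with $m\geq0$. Thus
$$\wp(a+b\tau;\tau)-e_j=c\,e^{\pi i\sigma_0\tau}\prod_{\nu\geq1}\left(1-\omega_\nu e^{\pi i\sigma_\nu\tau}\right)^{\pm1},$$
where $c$, $\omega_\nu$ and $\sigma_\nu$ do not depend on $\tau$. Here $|\sigma_0|\leq C$, while $|\omega_\nu|=1$ and $\sigma_\nu\geq0$ for $\nu\geq1$,
and at most $C$ of the $\sigma_\nu$ lie in any interval of length $1$. A factor with $\sigma_\nu=0$ is constant. Any other has logarithmic derivative of modulus at most
$\pi\sigma_\nu/(e^{\pi\sigma_\nu\im\tau}-1)$, and summation gives (\ref{siegel}).

Now take a point $z_0$ at which $f,P_1,P_2,P_3$ are finite and distinct. The modular function $\lambda=(e_2-e_3)/(e_1-e_3)$ is a covering map onto $\C\setminus\{0,1\}$.
Hence, after re-labelling the $P_j$, there are functions $\alpha\neq0$, $\beta$, $\tau$ and $v$, analytic near $z_0$, with
$$P_j=\alpha e_j(\tau)+\beta,\quad f=\alpha\wp(v;\tau)+\beta,$$
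and with $\tau(z_0)$ in the standard fundamental domain of ${\rm SL}_2(\Z)$. The graphs of the analytic functions
$$\ell_{a,b}=\alpha\wp(a+b\tau;\tau)+\beta,\quad a,b\in\R,$$
are the leaves of the Betti foliation. This family of functions does not depend on the choices made. Indeed, the $P_j$ determine $\beta$ and the lattice
$\alpha^{-1/2}(\Z+\tau\Z)$, and two analytic bases of the lattice differ by a constant integer matrix.
Define $\xi(z)=\ell'(z)$, where $\ell$ is the unique member of the family with $\ell(z)=f(z)$.

The function $\lambda'/\lambda$ has no zeros and tends to $\pi i$ as $\im\tau\to\infty$, so it is bounded away from $0$ on the fundamental domain.
Since $\lambda(\tau)=(P_2-P_3)/(P_1-P_3)$, it follows that $|\tau'|\leq CK$ at $z_0$. By (\ref{siegel}), the logarithmic derivatives at $z_0$ of
$\ell-P_j$ and $P_1-P_2$ both differ from $\alpha'/\alpha$ by at most $C|\tau'|$. This proves the first inequality in (\ref{xi}).

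Finally, write $v=a+b\tau$, with real functions $a$ and $b=\im v/\im\tau$. Then
$$f'-\xi=\alpha\,\wp_v(v;\tau)\,(v'-b\tau'),\quad\bar\partial b=-\,\frac{\overline{v'-b\tau'}}{2i\,\im\tau} .$$
Thus $\xi$ is smooth near $z_0$, and $|\bar\partial\xi|=|\tau'|\,|f'-\xi|/(2\,\im\tau)$, which gives the second inequality.
\done

\section{The main step}\label{mainstep}

For a compactly supported function $\varphi$ of class $C^2$ put
\begin{equation}\label{Idef}
I(\varphi)=\int\left(\log^+|1/\Psi|-\log^+|u|\right)\Delta\varphi-2\pi\sum_{u(z)=\infty}\varphi(z).
\end{equation}
In this section $\|\cdot\|$ refers to the unit disc.

\begin{prop}\label{prop1}
Given $k\geq2$ and $\eps>0$ there exists $B>0$ with the following property. Let $y_1,\ldots,y_k,f$ be linearly independent meromorphic functions on the unit disc.
Let $W=W(y_1,\ldots,y_k)$, let $L$ be the monic operator of order $k$ annihilating the $y_j$, and let $u=f'/f$ and $\Psi=L[f]/f$. Set
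$$A=\|u\|+\|1/\Psi\|+B\Big(1+\|1/W\|+\sum_j\|y_j\|\Big).$$
Then $I(\varphi)\leq\eps A$ for every $\varphi\geq0$ of class $C^2$ which is supported in $|z|\leq1/2$ and has second partial derivatives bounded by $1$.
\end{prop}

The rest of this section is devoted to the proof. Suppose that for each $n$ there is a counter-example with $B=n$, so that $A=A_n\to\infty$.
Subsequences will be taken without comment.

The sequences $u$ and $1/\Psi$ are moderate, while the $y_j$ and $1/W$ are slow. By Lemma \ref{lemcalc}, the coefficients of $L$ are slow, and so are the entries of
the Wronskian matrix $Y=(y_j^{(i-1)})$ and of $Y^{-1}$. Hence $\Psi$ is moderate, and $V=[\Psi]$ is finite a.e. Put $U=[u]$.
Let $\mu_0$ be the weak limit of the measures which assign mass $2\pi/A$ to each pole of $u$. Since these poles are simple,
$$\mu=\mu_0+\Delta U^+$$
is a positive measure. Let $\mathcal Q$ be the open square with vertices $(\pm3\pm3i)/5$. It will be shown that
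\begin{equation}\label{goal}
\Delta V^-\leq\mu\quad\hbox{in }\mathcal Q .
\end{equation}
This gives a contradiction. Indeed, the functions $\varphi_n$ converge uniformly to some $\varphi\geq0$, with $\Delta\varphi_n\to\Delta\varphi$ weak-star in $L^\infty$. Thus
$\int(V^--U^+)\Delta\varphi-\int\varphi\,d\mu_0\geq\eps$, which is impossible by (\ref{goal}) and mollification.

A \textit{solution} will now mean a sequence $y=\sum c_jy_j$, where the vector $c\in\C^k\setminus\{0\}$ may depend on $n$ in any way.

\begin{lem}\label{lemsol}
For every solution $y$, the sequences $y/|c|$ and $|c|/y$ are slow and $[y/|c|]=0$. On each compact subset of the unit disc, $y$ has $o(A)$ zeros and poles, and $\int|y'/y|=o(A)$.
\end{lem}
\textit{Proof.} Assume that $|c|=1$, so that $y$ is slow and some $|c_j|$ is at least $k^{-1/2}$. Replacing $y_j$ by $y$ multiplies the Wronskian by $c_j$. Hence $W$ is a linear
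combination of $y,\ldots,y^{(k-1)}$ with slow coefficients, and $0=[W]\leq[y]\leq0$. Now apply Lemma \ref{lemcalc}(iii).
\done

The closeness of $f$ to a solution $y$ will be measured by
\begin{equation}\label{chi}
v=u-\frac{y'}y,\quad s=\min\left\{1,\left|1-\frac yf\right|\right\},\quad\chi=\max\left\{s,\frac{|v|}A\right\}.
\end{equation}
Since $(y/f)'=-vy/f$, the locally Lipschitz function $s$ satisfies
\begin{equation}\label{grads}
|\nabla s|\leq2|v|\quad\hbox{a.e.}
\end{equation}

\begin{lem}\label{lemR}
For every solution $y$, the functions $A^{-1}\log\chi$ converge a.e., and weakly in $W^{1,3/2}_{\rm loc}$, to a function $R$ with $R^-\leq V^-$.
\end{lem}
\textit{Proof.} Put $g=f/y$, so that $v=g'/g$ is moderate. As $L[y]=0$, the function $\Psi$ is a linear combination of $g'/g,\ldots,g^{(k)}/g$ with slow coefficients.
Each of these is a polynomial in $v$ and its derivatives, of degree at most $k$ and without constant term. Thus
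$V\leq\max\{[v],k[v]\}$, and in particular $[v]\not\equiv-\infty$. Next, (\ref{chi}) and (\ref{grads}) give
$$\log|v|-\log A\leq\log\chi\leq\log^+|v|,\quad|\nabla\log\chi|\leq|v'/v|+2A .$$
By Lemma \ref{lemcalc}(ii), $A^{-1}\log\chi$ is bounded in $W^{1,3/2}_{\rm loc}$, and Rellich's theorem supplies the limit $R\geq[v]$.
Where $R<0$ it follows that $V\leq[v]\leq R$.
\done

\begin{lem}\label{lempair}
Let $y$ and $\widetilde y$ be solutions, possibly equal, with associated limits $R$ and $\widetilde R$. Then $\Delta\max\{R^-,\widetilde R^-\}\leq\mu$ in $\mathcal Q$.
\end{lem}
\textit{Proof.} If $y\not\equiv\widetilde y$, apply Lemma \ref{lembetti} with $P_1=y$, $P_2=\widetilde y$ and $P_3=0$, and put $x=(f'-\xi)/f$.
If $y\equiv\widetilde y$, put $x=v$ and $K=|y'/y|$. In both cases, off a discrete set,
\begin{equation}\label{xest}
|\bar\partial x|\leq CK|x|,\quad|x-u|\leq CK,\quad|x-v|\leq CKs,\quad|x-\widetilde v|\leq CK\widetilde s .
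\end{equation}
Here the third inequality follows from the second, from (\ref{xi}), and from the identity
$$x-v=\frac{y'}y\left(1-\frac yf\right)+\frac{y'-\xi}f ,$$
and the fourth follows in the same way.

Let $\D$ be the disc $|z|<9/10$. Since $y-\widetilde y$ is either zero or a solution, Lemma \ref{lemsol} gives $\int_\D K=o(A)$.
It also shows that $K$ is locally bounded on $\overline\D$ except at points $p$ near which $K\leq m_p/|z-p|+O(1)$, where $m_p\geq1$ and $\sum m_p=o(A)$.
Now use the similarity principle of Bers and Vekua. Define
$$\omega(z)=\frac1\pi\int_\D\frac{(\bar\partial x/x)(\zeta)}{z-\zeta},\quad h=xe^{-\omega},$$
where $\bar\partial x/x$ means $0$ at zeros of $x$. Then $\int_\D|\omega|=o(A)$. The function $\omega$ is continuous away from the points $p$, and near such a point
$|\omega(z)|\leq Cm_p\log(1/|z-p|)+O(1)$. By Weyl's lemma $h$ is analytic off a discrete set. Since $|x|\leq|u|+CK$, it is meromorphic in $\D$,
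with poles of order at most $Cm_p$ at the points $p$, and otherwise at most simple poles at the poles of $u$.

Hence $h$ is moderate on $\D$. It may be assumed that $\omega/A$ and $K/A$ tend to $0$ a.e., so that $X=[h]$ is the a.e. limit of $A^{-1}\log|x|$.
Then (\ref{xest}) gives $X^+=U^+$ and $X\leq\min\{R,\widetilde R\}$. Unless $X\equiv-\infty$, the location of the poles of $h$ shows that $\Delta X\geq-\mu_0$, and so
\begin{equation}\label{minX}
\Delta\min\{X,0\}=\Delta X-\Delta U^+\geq-\mu .
\end{equation}

At almost every point of $\{X<R\}$ the quotient $|x|/\chi$ tends to $0$, and so, by (\ref{xest}),
$$\frac{|v|}{A\chi}\leq\frac{|x|}{A\chi}+\frac{CK}A\to0 .$$
For large $n$ it follows that $\chi=s$ near the point, and (\ref{grads}) gives $A^{-1}|\nabla\log\chi|\leq2|v|/(A\chi)\to0$.
Lemma \ref{lemR} now shows that $\nabla R=0$ a.e. on $\{X<R\}$. The same holds for $\widetilde R$.

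Set $\Phi=\min\{R,\widetilde R,0\}$ and, for $M>0$,
$$X_M=\max\{\min\{X,0\},-M\},\quad\Phi_M=\max\{\Phi,-M\} .$$
Then $X_M\leq\Phi_M$, and $\nabla\Phi_M=0$ a.e. on $\{X_M<\Phi_M\}$. Also $\Delta X_M\geq-\mu$. This is trivial if $X\equiv-\infty$, and otherwise
follows from (\ref{minX}), because $\mu\geq0$ and a maximum of subharmonic functions is subharmonic.
Lemma \ref{lemflat} yields $\Delta\Phi_M\geq-\mu$, and it remains to let $M\to\infty$.
\done

\begin{lem}\label{lemrev}
There is a countable family of solutions whose associated limits $R_1,R_2,\ldots$ satisfy $V^-=\sup_jR_j^-$ a.e. in $\mathcal Q$.
\end{lem}
\textit{Proof.} Write $\mathbf f=(f,f',\ldots,f^{(k-1)})^T$ and $\mathbf e=(0,\ldots,0,1)^T$. Variation of parameters gives
\begin{equation}\label{vop}
(Y^{-1}\mathbf f)'=\Psi f\,Y^{-1}\mathbf e .
\end{equation}
Call a line \textit{good} if its intersection with $\overline{\mathcal Q}$ has the following properties. It contains no zero or pole of $f$, and no pole of an entry of $Y^{\pm1}$, for any $n$.
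On it, $A^{-1}\log|\Psi|$ converges uniformly, and $\log^+|Y^{\pm1}|=o(A)$ uniformly. By Lemma \ref{lemcalc}, almost every line is good,
and the pointwise limit $V$ is continuous along each good line.

Choose a countable dense family of good vertical lines, and on each a countable set which is dense in its intersection with $\mathcal Q$.
For each chosen point $p$ let $y_p$ be the solution with coefficient vector $c_p=Y(p)^{-1}\mathbf f(p)$.
A diagonal argument ensures that, outside one null set and for all $p$, the corresponding $A^{-1}\log\chi_p$ tends to $R_p$ and $\log(|y_p|/|c_p|)=o(A)$.

Let $z\in\mathcal Q$ lie on a good horizontal line and outside this null set, and let $V(z)<-t<0$. Move a short distance horizontally to a chosen vertical line, and then
vertically to a chosen point $p$. This gives a path $\gamma$ on which $V<-t$, and hence $|\Psi|\leq e^{-tA}$ for large $n$. Integration of (\ref{vop}) from $p$ yields
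$$|\mathbf f-Yc_p|\leq e^{-tA+o(A)}\max_\gamma|f|\quad\hbox{on }\gamma .$$
It follows that $\max_\gamma|f|\leq2\max_\gamma|y_p|\leq e^{o(A)}|c_p|$. Since $k\geq2$, this gives, at the point $z$,
$$|f-y_p|+|f'-y_p'|\leq e^{-tA+o(A)}|y_p|,\quad|y_p'|\leq e^{o(A)}|y_p| .$$
Thus $\chi_p(z)\leq e^{-tA+o(A)}$ and $R_p(z)\leq-t$. This proves that $\sup R_p^-\geq V^-$ a.e., and Lemma \ref{lemR} gives the reverse inequality.
\done

To finish, let $P$ be subharmonic on $\mathcal Q$ with $\Delta P=\mu$, and put $\Phi_j=P-R_j^-$. By Lemma \ref{lempair}, each $\Phi_j$ and each $\min\{\Phi_i,\Phi_j\}$ is subharmonic.
By Lemma \ref{lemEFS}, so is $\min\{\Phi_1,\ldots,\Phi_q\}$ for every $q$. These functions decrease to $P-V^-$, by Lemma \ref{lemrev}.
This proves (\ref{goal}), and with it Proposition \ref{prop1}.
\done

\section{Two lemmas concerning the choice of circles}

The first lemma is a growth lemma of Borel type.

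\begin{lem}\label{lemgrowth}
Let $\Theta(x)$ be continuous, strictly increasing and unbounded for large $x$, and let $\eta>0$. For each $x$ outside a set of upper density at most $\eta$
there exists $\delta\in(0,1]$ such that
\begin{equation}\label{growth}
\delta\geq\frac1{\Theta(x)},\quad\Theta(x+\delta)\leq e\,\Theta(x),\quad\int_\delta^1\Theta(x-t)\,\frac{dt}t\leq\frac C\eta\,\Theta(x),
\end{equation}
where $C$ is an absolute constant.
\end{lem}
\textit{Proof.} Define $x_j$ by $\Theta(x_j)=e^j$ for $j\geq j_0$. For $x_j\leq x<x_{j+1}$ put $\delta=\min\{1,x_{j+1}-x\}$. The second inequality is then clear,
and the first fails only on a set of finite measure. For large $x$ the integral is at most $e\,\Theta(x)\Sigma(x)$, where
$$\Sigma(x)=\sum_{i=0}^{j-j_0}e^{-i}\log^+\frac{\min\{1,x-x_{j-i}\}}\delta .$$
Now $\Sigma(x)=0$ unless $x>x_{j+1}-1$. Since $\int_0^\infty\log^+(l/t)\,dt=l$, it follows that
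$$\int_{x_j}^{x_{j+1}}\Sigma(x)\,dx\leq\sum_{i=0}^{j-j_0}e^{-i}(x_{j+1}-x_{j-i}).$$
Summing over those $j$ with $x_{j+1}\leq X+1$ gives
$\int_{x_{j_0}}^X\Sigma\leq(X+1-x_{j_0})\sum_{i\geq0}(i+1)e^{-i}$. Chebyshev's inequality completes the proof.
\done

Assume from now on the hypotheses of Theorem \ref{thm1}. The Wronskian matrix of the fundamental system is $Y=Hz^G$, with $H$ meromorphic in $\Omega(r_1)$. Put
$$\kappa_1(r)=\log r+\sum_\phi T(r,\phi),\quad E(x)=m(e^x,1/\Psi)-T(e^x,u),$$
where $\phi$ runs through the non-zero entries of $H$ and $H^{-1}$. Throughout, $x=\log r$. The aim is an upper bound for $E(x)$.
Section \ref{completion} will show that $E$ is almost concave, and the next lemma provides the starting value.

\begin{lem}\label{lembase}
There exists $C$, depending only on $f$ and $L$, such that for each $\Lambda\geq2$ and all large $r$,
$$\frac1\Lambda\int_\Lambda^{2\Lambda}E(x-t)^+\,dt\leq C\left(\frac{T(r,\Psi)}\Lambda+\kappa_1(r)\right).$$
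\end{lem}
\textit{Proof.} For $\phi\not\equiv0$, let $J(s,\phi)$ be the mean of $\log|\phi|$ on $|z|=s$, and let $\osc(s,\phi)$ be the maximum of $|\log|\phi|-J(s,\phi)|$ on this circle. Then
\begin{equation}\label{osc}
\int_{r_1}^{r/4}\osc(s,\phi)\,\frac{ds}s\leq C(T(r,\phi)+\log r).
\end{equation}
To see this it may be assumed that $\phi$ is meromorphic in $\C$. Apply the Poisson-Jensen formula in $|z|<r/2$.
A zero or pole $a$ contributes at most $-\log(1-\min\{s/|a|,|a|/s\})$ to $\osc(s,\phi)$, and this has integral $\pi^2/3$ with respect to $ds/s$.
The harmonic part contributes at most $C(s/r)(T(r,\phi)+\log r)$.

Take a large $s$ such that $f$, $\Psi$ and $H^{\pm1}$ are finite on $|z|=s$. Let $\eta=M(s,\Psi)$ and $\mathfrak m=M(s,f)$.
Let $Q$ be the maximum of $s$ and the norms of $Y^{\pm1}(se^{i\theta})$ for $0\leq\theta\leq2\pi$. The main point is that
\begin{equation}\label{onecircle}
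\log^+(1/\eta)\leq T(s,u)+C\log Q+C\kappa_1(s).
\end{equation}
By (\ref{vop}), the vector $c=Y^{-1}\mathbf f$ varies by at most $CQ^2\eta\mathfrak m$ as the circle is described.
After one circuit $\mathbf f$ is unchanged, while $Y$ becomes $Y\Gamma$, where $\Gamma=e^{2\pi iG}$.
Hence $|(\Gamma^{-1}-I)c(s)|\leq CQ^2\eta\mathfrak m$, and $c(s)$ lies within distance $CQ^2\eta\mathfrak m$ of a vector $c_0$ with $\Gamma c_0=c_0$. Therefore
$$|\mathbf f-Yc_0|\leq C_0Q^3\eta\mathfrak m\quad\hbox{on }|z|=s,$$
for a constant $C_0$. If $C_0Q^3\eta\geq1/2$ then (\ref{onecircle}) is clear. Otherwise $\mathfrak m\leq2Q|c_0|$, so that $c_0\neq0$.
The first entry $y$ of $Yc_0/|c_0|$ is then a single-valued solution of $L[y]=0$, and on the circle
\begin{equation}\label{upper}
|yu-y'|=\left|u\left(y-\frac f{|c_0|}\right)+\left(\frac{f'}{|c_0|}-y'\right)\right|\leq C(1+|u|)Q^4\eta .
\end{equation}

On the other hand, $yu-y'\not\equiv0$, because $F\not\equiv0$. The function
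$$J(s,yu-y')+N(s,u)+\sum_{i,j}N(s,H_{ij})$$
is convex in $\log s$. At two fixed radii it is bounded uniformly in $y$, since it depends continuously on the unit vector $c_0/|c_0|\in\ker(\Gamma-I)$.
Hence it is at least $-C\log s$ for large $s$, uniformly in $y$. Together with the mean of the logarithm of (\ref{upper}), this gives (\ref{onecircle}).

Now $m(s,1/\Psi)\leq\log^+(1/\eta)+2\,\osc(s,\Psi)$, while $\log Q\leq C\kappa_1(s)+\sum\osc(s,\phi)$, the sum being over the non-zero entries of $H^{\pm1}$. Thus
$$E(\log s)^+\leq2\,\osc(s,\Psi)+C\kappa_1(s)+C\sum\osc(s,\phi),$$
and the lemma follows on averaging over $s=re^{-t}$ and using (\ref{osc}).
\done

\section{Completing the proof of Theorem \ref{thm1}}\label{completion}

Fix a large $\Lambda\geq4$, small positive $\gamma$ and $\eta$, and then a small $\eps_1>0$. Let $B\geq1/\eps_1$ be as in Proposition \ref{prop1} for $\eps_1$.
In this section $C$ depends only on $f$ and $L$. Constants $C_1$ may depend also on $\Lambda$, $\gamma$ and $\eta$, but not on $\eps_1$ or $B$. Apply Lemma \ref{lemgrowth} to
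$$\Theta(x)=T(e^x,u)+T(e^x,\Psi)+B\kappa_1(e^x),$$
and let $x=\log r$ be large and satisfy (\ref{growth}).

Fix a smooth probability density $p$ supported in $[1,2]$. For $\sigma>0$ write
$$p_\sigma(t)=\sigma^{-1}p(t/\sigma),\quad E_\sigma=\int E(x-t)p_\sigma(t)\,dt .$$
Define $\theta$ by $\theta\gamma\delta+(1-\theta)\Lambda^2=\Lambda$, so that $0<1-\theta\leq1/\Lambda$. Let $\psi(t)$ vanish for $t\leq\gamma\delta$ and satisfy
$$\psi''=\theta p_{\gamma\delta}-p_\Lambda+(1-\theta)p_{\Lambda^2} .$$
The right-hand side has integral and first moment $0$, so $\psi$ vanishes for $t\geq2\Lambda^2$. Moreover $\psi$ first increases and then decreases, and for $t>0$
$$0\leq\psi(t)\leq t,\quad|\psi'(t)|\leq1,\quad|\psi''(t)|\leq C/t .$$
Put $\varphi(z)=\psi(x-\log|z|)$. Polar coordinates in (\ref{Idef}) give
\begin{equation}\label{polar}
\frac{I(\varphi)}{2\pi}=\theta E_{\gamma\delta}-E_\Lambda+(1-\theta)E_{\Lambda^2}+O(\log r),
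\end{equation}
where the implied constant depends only on $f$.

\begin{lem}\label{lemsum}
The function $\varphi$ satisfies $I(\varphi)\leq C_1\eps_1\Theta(x)$.
\end{lem}
\textit{Proof.} Cover the annulus $\gamma\delta\leq x-\log|z|\leq2\Lambda^2$ by a Whitney family of discs $\D$ with bounded overlap. Here $\D$ has centre $z_\D$ in the annulus and radius
$$\varrho_\D=|z_\D|\,d_\D/10,\quad d_\D=\min\{1,x-\log|z_\D|\} .$$
Take a smooth partition of unity $\{\chi_\D\}$ on the annulus, with $\chi_\D$ supported in the concentric disc of half the radius, and with $j$th derivatives $O(\varrho_\D^{-j})$.
Under the substitution $z=z_\D+\varrho_\D\zeta$, the function $\varphi\chi_\D$ has second derivatives at most $C_1d_\D$.
The functions $u$, $\Psi$ and $W$ are multiplied by fixed powers of $\varrho_\D$, and
$$|\log\varrho_\D|\leq C(\log r+\log\Theta(x)),$$
by (\ref{growth}). On $\D$ there is a branch of $z^G$ with $|z^{\pm G}|\leq r^C$. Write
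$$\langle\phi\rangle_\D=n(\D,\phi)+\varrho_\D^{-2}\int_\D\log^+|\phi| .$$
Proposition \ref{prop1} now gives
$$I(\varphi\chi_\D)\leq C_1\eps_1d_\D\Big(\langle u\rangle_\D+\langle1/\Psi\rangle_\D+B\sum_\phi\langle\phi\rangle_\D+B\log r+B\log\Theta(x)\Big),$$
where $\phi$ runs through the entries of $H^{\pm1}$. The change in (\ref{Idef}) caused by the powers of $\varrho_\D$ is covered by the last two terms, since $\eps_1B\geq1$.

Group the discs into layers $d/2<d_\D\leq d$, where $d=1,1/2,1/4,\ldots$ and $d\geq\gamma\delta$. Each layer consists of at most $C_1/d$ discs. It lies in $|z|\leq re^{-d/4}$,
within an annulus of logarithmic width at most $C_1d$. Since $n(re^{-d/4},\phi)\leq8d^{-1}N(re^{-d/8},\phi)$, each function $\phi$ occurring above satisfies
$$d\sum_{\rm layer}\langle\phi\rangle_\D\leq C_1\left(T(re^{-d/8},\phi)+\log r\right).$$
There are $O(\log\Theta(x))$ layers. Summing over them and using (\ref{growth}) yields
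\begin{eqnarray*}
I(\varphi)&\leq&C_1\eps_1\sum_d\left(\Theta(x-d/8)+B\log\Theta(x)\right)\\
&\leq&C_1\eps_1\left(\int_{\gamma\delta/16}^1\Theta(x-t)\,\frac{dt}t+o(\Theta(x))\right)\leq C_1\eps_1\Theta(x).
\end{eqnarray*}
\done

The three averages in (\ref{polar}) may now be estimated. Clearly $E_{\Lambda^2}\geq-\Theta(x)$, and Lemma \ref{lembase} gives
$E_\Lambda\leq C\Theta(x)/\Lambda+C\kappa_1(r)$. Next,
$$E(x)=T(r,\Psi)-N(r,1/\Psi)-T(r,u)+O(\log r).$$
Each of the three functions on the right is convex and non-decreasing in $x$, and is at most $C\Theta(x)$ at $x+\delta$.
Each therefore changes by at most $C\gamma\Theta(x)$ on $[x-2\gamma\delta,x]$, so that
$|E_{\gamma\delta}-E(x)|\leq C\gamma\Theta(x)+C\log r$. Since $\theta\geq3/4$, Lemma \ref{lemsum} and (\ref{polar}) deliver
\begin{equation}\label{final}
E(x)\leq\left(C/\Lambda+C\gamma+C_1\eps_1\right)\Theta(x)+C\kappa_1(r).
\end{equation}
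The coefficient of $\Theta(x)$ can be made as small as desired, by choosing the parameters in the order stated.

It remains to remove $\kappa_1$ and $T(r,\Psi)$. The estimates in the rest of the proof hold outside a set of finite measure. The entries of $H^{\pm1}$ and the $a_j$ are rational functions of $z$,
the $h_j$ and their derivatives. The lemma of the logarithmic derivative therefore shows that $\kappa_1(r)$ and the $T(r,a_j)$ are $O(\kappa(r))$. Moreover
\begin{equation}\label{Psi}
\Psi=u^k+\sum_{i<k}g_iu^i,
\end{equation}
where the $g_i$ are polynomials in the $a_j$ and the quotients $u^{(l)}/u$. Hence
\begin{equation}\label{mPsi}
m(r,\Psi)=k\,m(r,u)+O(\kappa(r)+\log^+T(r,u)),\quad N(r,\Psi)\leq kN(r,u)+O(\kappa(r)).
\end{equation}
Thus $\Theta(x)\leq(k+2)T(r,u)+O(\kappa(r))$, and (\ref{main}) follows from (\ref{final}) with $\eta=\eps$.

To deduce (\ref{main2}), let $z_0$ be a pole of $f$ of multiplicity $m_0$, and take a basis of local solutions of $L[y]=0$ with distinct orders at $z_0$.
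The Wronskian of $l$ functions with distinct orders $o_j$ has order $\sum o_j-l(l-1)/2$.
So $F$ has a pole of multiplicity $m_0+k$ at $z_0$, unless some solution has a pole of multiplicity $m_0$ there. In that case some $h_j$ has a pole at $z_0$ of at least this multiplicity. Therefore
$$N(r,F)\geq N(r,f)+k\Nb(r,f)-O(\kappa(r)).$$
Jensen's formula for $\Psi=F/f$, combined with (\ref{main}) and (\ref{mPsi}), now gives
\begin{eqnarray*}
N(r,1/F)&=&N(r,F)-N(r,f)+N(r,1/f)+m(r,\Psi)-m(r,1/\Psi)+O(\log r)\\
&\geq&k\Nb(r,f)+N(r,1/f)+k\,m(r,u)-(1+2\eps)T(r,u)-O(\kappa(r)).
\end{eqnarray*}
Since
\begin{equation}\label{Tu}
T(r,u)=m(r,u)+\Nb(r,f)+\Nb(r,1/f)+O(\log r),
\end{equation}
this is (\ref{main2}) with $2\eps$ in place of $\eps$. The proof of Theorem \ref{thm1} is complete.
\done

\section{Proofs of the remaining results}

\textit{Proof of Corollary \ref{cor1}.} If $F\equiv0$ then $T(r,f)=O(\kappa(r))$, contrary to assumption.
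Apply (\ref{main2}), using $T(r,u)\leq2T(r,f)+S(r,f)$, and let $\eps$ tend to $0$ sufficiently slowly as $r\to\infty$.
For the last assertion use case (c), noting that $W(h_1,\ldots,h_k)$ has characteristic $S(r,f)$.
\done

The next two proofs use the following observation. If $T(r_n,u)\geq r_n^\lambda$ and $0<\lambda'<\lambda$, then $T(r,u)\geq r^{\lambda'}$ for $r_n\leq r\leq r_n^{\lambda/\lambda'}$.
Hence if $u$ has order greater than $\lambda'>0$, then $T(r,u)\geq r^{\lambda'}$ on a set of positive upper logarithmic density.

\medskip
\noindent
\textit{Proof of Corollary \ref{cor2}.} The inequality (\ref{hay}) follows from (\ref{main2}) and (\ref{Tu}). Under the additional hypotheses it gives
$T(r,u)=O(r^\rho+\log r)$ outside a set of arbitrarily small upper logarithmic density. So $u$ has order at most $\rho$.
If $\rho=0$ then $\liminf T(r,u)/\log r$ is finite, and $u$ is rational at infinity.
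\done

\noindent
\textit{Proof of Theorem \ref{thm2}.} Let $M$ be the monic least common left multiple of the operators $L-b_j$. Its coefficients are rational at infinity, and its solution space
is the sum of theirs. It therefore satisfies (H), with $\kappa(r)=O(r^{\rho_0}+\log r)$. Put $\Psi_j=\Psi-b_j$.
If $M$ has order $1$ then $k=q=1$, and the assertion is the first fundamental theorem. If $M[f]\equiv0$ then $T(r,f)=O(\kappa(r))$, and the assertion is trivial.

In the remaining case write $M=M_j\circ(L-b_j)$. Then
$$\frac{M[f]}f=\frac{M_j[\Psi_jf]}f=\Psi_j\Pi_j,$$
where $\Pi_j$ is a polynomial in $u$ and the quotients $u^{(l)}/u$ and $\Psi_j^{(l)}/\Psi_j$, with coefficients rational at infinity.
For large $r$, the subsets of $|z|=r$ on which $|\Psi_j|<r^{-C}$ are pairwise disjoint if $C$ is large enough. On each of them
$|u|\leq2+|b_j|+\sum|g_i|$, by (\ref{Psi}). The lemma of the logarithmic derivative now gives
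$$\sum_{j=1}^qm(r,1/\Psi_j)\leq m(r,f/M[f])+O(\log^+T(r,u)+\log r)$$
outside a set of finite measure. It remains to apply (\ref{main}) to $M$.

For (\ref{defect}), take $L=D$ and distinct constants $b_j$, so that $\rho_0\leq1$. If $u$ has order greater than $1$ then, for each small $\eps$,
there is a sequence $r\to\infty$ outside the exceptional set on which $T(r,u)/r\to\infty$. Hence $\sum_j\delta(b_j,u)\leq1+\eps$.
\done

\end{document}
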